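\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Minimum Expectation Selection as a Sum of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eppstein and Lueker studied how to select independent random variables,
supported on $d$ given values, so that their expected minimum is as small as
possible. They proved that the problem is NP-complete for each fixed $d\ge3$,
has a fully polynomial time approximation scheme for fixed $d$, and is NP-hard
to approximate within any constant for unrestricted $d$. We give a short proof
of these results in exact rational arithmetic. One lemma shows that every sum of
products of positive rationals is the objective of a selection problem. Each
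hardness result then follows from a single formula, for subset selection and
binary selection at once. The lemma also shows that maximizing the expected
minimum is NP-hard for unrestricted $d$, a question they left open.
\end{abstract}

\section{Introduction}

An instance consists of rational numbers $l_0<l_1<\cdots<l_{d-1}$ and a list of
independent random variables taking values among them. A variable $Y$ is
described by its rational \emph{tails}
\[
 t_j(Y)=\Pr\{Y\ge l_j\},\qquad 1\le j\le d-1 .
\]
Numerators and denominators are written in binary, and $N$ denotes the length of
the input. In the \emph{subset} form of the problem, a \emph{selection} is any
$k$ of the $n$ listed variables. In the \emph{binary} form, the list consists of
$n$ pairs and a selection takes one variable from each. The \emph{value} of a
selection is the expectation of its minimum. The \emph{min-min} problem asks for
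a selection of least value, and the \emph{max-min} problem for one of greatest
value. Statements about approximation assume $l_0\ge0$.

The main result of Eppstein and Lueker \cite[Theorems 1--4]{EL} is that, in both
forms, the min-min problem
\begin{enumerate}
\item is NP-complete for every fixed $d\ge3$;
\item has a fully polynomial time approximation scheme for every fixed $d$;
\item is NP-hard to approximate within any constant when $d$ is unrestricted.
\end{enumerate}
We prove these statements as Theorems 1--3.

The proofs in \cite{EL} for fixed $d$ work with logarithms of probabilities, and
so need error analyses, which are only sketched there. The proof of the third
statement is a separate construction from satisfiability. For the subset form it
is modified further, with $n$ more values that force a consistent truth
assignment. Goel, Guha and Munagala \cite{GGM} later excluded polynomial
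approximation ratios for a budgeted version, by way of a special class of
covering integer programs (see also \cite{WGW}). Mehta, Nadav, Psomas and
Rubinstein \cite{MNPR} give another NP-hardness proof for the exact problem,
phrased in terms of the expected maximum.

Here a single construction, Lemma~\ref{lem}, gives all the hardness results. It
needs no error analysis, no consistency gadget and no intermediate covering
problem. Several of its ingredients come from \cite{EL}: geometric tails offset
by geometrically growing values, and identical dummy variables. So does the idea
of testing for equality with the function $x+1/x$. The simplification comes from
letting each variable multiply each term of the objective by an \emph{arbitrary}
positive rational, larger or smaller than~1. Subset Product, our starting point
for fixed $d$, was used in a similar way by Agrawal, Sethuraman and Zhang
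\cite{ASZ} for a different problem, on optimal stopping.

Section~\ref{sec:fixed} treats fixed $d$ and Section~\ref{sec:var} treats
variable $d$. Each ends with a proposition on the max-min problem; Theorems 1--3
do not depend on these.

The minimum of a selection $\A$ equals $l_0$ plus the sum of the gaps
$l_j-l_{j-1}$ over those $j$ for which every $Y\in\A$ is at least $l_j$. By
independence,
\begin{equation}\label{eq:value}
 \E\Bigl[\min_{Y\in\A}Y\Bigr]
 =l_0+\sum_{j=1}^{d-1}(l_j-l_{j-1})\prod_{Y\in\A}t_j(Y).
\end{equation}
So the value is a sum of products. The lemma is a converse.

\begin{lemma}\label{lem}
Given positive rationals $w_j$ and $a_{ij}$, for $1\le i\le n$ and
$1\le j\le m$, put
\[
 F(S)=\sum_{j=1}^m w_j\prod_{i\in S}a_{ij},\qquad S\subseteq\{1,\dots,n\}.
\]
In polynomial time one can construct $n$ pairs $Y_{i,0},Y_{i,1}$, with $l_0=0$
and $d=m+1$, such that any $n$ of these $2n$ variables have expected minimum
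$F(S)$, where $S=\{i: Y_{i,1}\text{ is selected}\}$.
\end{lemma}

\begin{proof}
Take an integer $M$, of polynomial length, with $1/M<a_{ij}<M$ for all $i,j$.
Set $l_0=0$ and
\[
 l_j-l_{j-1}=w_jM^{2jn},\qquad
 t_j(Y_{i,0})=M^{-2j},\qquad
 t_j(Y_{i,1})=a_{ij}M^{-2j}.
\]
These numbers have polynomial length. Every $j$th tail lies strictly between
$M^{-2j-1}$ and $M^{-2j+1}$, so the tails of each variable lie in $(0,1)$ and
strictly decrease. They therefore define a distribution supported on all $m+1$
values. The $j$th tails of any $n$ variables have product
$M^{-2jn}\prod_{i\in S}a_{ij}$, and the powers of $M$ cancel
in~\eqref{eq:value}.
\end{proof}

Every $S$ arises from a selection with one variable from each pair. Thus
\emph{optimizing $F$ over all sets $S$ reduces, with values preserved, both to
the binary form and to the subset form with $k=n$.}

\section{Fixed $d$}\label{sec:fixed}

We will use the identity
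\begin{equation}\label{eq:square}
 x+\frac1x-2=\frac{(x-1)^2}{x}.
\end{equation}
For $x>0$ this quantity is positive unless $x=1$.

\subsection{The min-min problem is NP-complete but approximable}

The Subset Product problem asks whether some of the given positive integers
$z_1,\dots,z_n$ have product equal to a given positive integer $T$. It is
NP-complete by an observation of Yao \cite[problem SP14]{GJ}. (Label the
elements of an Exact Cover instance with the first few primes. Let $z_i$ be the
product of the labels in the $i$th set, and $T$ the product of all labels. By
unique factorization, the solutions are precisely the exact covers.)

\begin{theorem}
For each fixed $d\ge3$, and in both forms, it is NP-complete to decide whether
some selection has value at most a given rational number.
\end{theorem}

\begin{proof}
Formula~\eqref{eq:value} puts the problem in NP. Given an instance of Subset
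Product, apply Lemma~\ref{lem} to the sum of $d-1$ terms
\[
 F(S)=\frac1T\prod_{i\in S}z_i\;+\;T\prod_{i\in S}\frac1{z_i}
 \;+\;\underbrace{1+\cdots+1}_{d-3},
\]
where the constant terms have $w_j=a_{ij}=1$. By~\eqref{eq:square},
$F(S)\le d-1$ if and only if $\prod_{i\in S}z_i=T$.
\end{proof}

The approximation scheme is a dynamic program, as in \cite{EL}. Instead of
rounding logarithms, we keep exact products and discard near-duplicates. This is
the standard trimming technique \cite{IK,Woe}.

\begin{theorem}
For fixed $d$ and $l_0\ge0$, both forms of the min-min problem have a fully
polynomial time approximation scheme.
\end{theorem}

\begin{proof}
Build a selection in $n$ stages. Stage $i$ has two options: the two members of
the $i$th pair, or taking and skipping the $i$th variable. For a partial
selection $\A$ write $u_j(\A)=\prod_{Y\in\A}t_j(Y)$. This is a rational of
$O(N)$ bits, and it is either $0$ or in $[2^{-N},1]$.

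Given $0<\epsilon\le1$, let $K=\lceil2n/\epsilon\rceil$. Cut each interval
$[2^{-h},2^{1-h})$, $0\le h\le N$, into $K$ equal half-open cells, and let
$\{0\}$ be one more cell. Numbers in the same cell are within a factor $1+1/K$.
Call two partial selections \emph{alike} if they have the same size and, for
each $j$, their numbers $u_j$ share a cell. Start with the empty selection. At
each stage, extend every stored selection in both ways and keep one from each
class of alike selections. There are at most $(n+1)(K(N+1)+1)^{d-1}$ classes, so
the time is polynomial in $N$ and $1/\epsilon$.

After stage $i$, every partial selection $\A$ for that stage has a stored
counterpart $\A'$ of the same size with $u_j(\A')\le(1+1/K)^i\,u_j(\A)$ for all
$j$. This follows by induction: extending $\A$ and $\A'$ in the same way
preserves the inequalities, and passing to an alike selection costs one more
factor $1+1/K$. By~\eqref{eq:value} and $l_0\ge0$, the best stored selection of
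the required size after stage $n$ is within a factor
$(1+1/K)^n\le e^{\epsilon/2}\le1+\epsilon$ of optimal.
\end{proof}

\subsection{The max-min problem is polynomial}

The next result is obtained in \cite{EL} by listing the vertices of a polytope
with logarithmic coordinates. Identity~\eqref{eq:square} lets us carry out a
similar enumeration over the rationals, though with a larger exponent in the
running time. We use the standard fact that, for fixed $D$, any $H$ linear forms
on $\mathbb R^D$ take only $O(H^D)$ sign patterns \cite[Chapter 1]{Ede}. For
rational forms the patterns can be listed in polynomial time: add the forms one
at a time, and test each extended pattern by linear programming.

\begin{proposition}
For fixed $d$, both forms of the max-min problem are solvable in polynomial time.
\end{proposition}

\begin{proof}
In either form we must take a prescribed number of variables from each of some
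disjoint groups. Suppose first that all tails are positive. Number the
variables, and let $\A$ be an optimal selection with the least sum of indices.
Let $\tau_j>0$ be the $j$th term of the sum in~\eqref{eq:value}. For $Y,Z$ in
the same group, define
\[
 h_{YZ}(\tau)=\sum_j\tau_j\Bigl(\frac{t_j(Y)}{t_j(Z)}-1\Bigr).
\]
Say that $Y$ \emph{beats} $Z$ if $h_{YZ}(\tau)>0$, or if they have equal tails
and $Y$ has the smaller index.

Let $Y\in\A$ and $Z\notin\A$ lie in one group. Replacing $Y$ by $Z$ changes the
value by $h_{ZY}(\tau)$, so $h_{ZY}(\tau)\le0$. If their tails differ,
then~\eqref{eq:square} gives $h_{YZ}(\tau)+h_{ZY}(\tau)>0$, so $h_{YZ}(\tau)>0$.
If their tails agree, $Y$ has the smaller index by the choice of $\A$. In either
case $Y$ beats $Z$ and $Z$ does not beat $Y$. Hence, in a group from which $q$
variables must be omitted, $\A$ takes exactly those that beat at least $q$
others. So $\A$ is determined by the signs of $O(n^2)$ rational linear forms at
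$\tau\in\mathbb R^{d-1}$. Try every sign pattern and return the best valid
selection obtained.

To allow zero tails, try each $m\in\{0,\dots,d-1\}$. Drop the terms $j>m$
of~\eqref{eq:value}, delete the variables with a zero among their first $m$
tails, and solve the remaining problem as above if it is feasible. Dropping
terms never increases a value. Since tails are nonincreasing, the positive terms
of an optimal selection are the first $m$ for some $m$. For that $m$ the
selection survives with its value unchanged, so the solution found is optimal
for the original problem.
\end{proof}

\section{Variable $d$}\label{sec:var}

Consider a CNF formula with variables $X_1,\dots,X_n$ and clauses
$C_1,\dots,C_m$. Identify an assignment with the set $S$ of indices of its true
variables, and let $c_j(S)$ count the true literals of $C_j$. Making $X_i$ true
changes $c_j$ by an amount $e_{ij}\in\{-1,0,1\}$ that does not depend on the
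other variables. So for any rational $p>0$ the function
\begin{equation}\label{eq:sat}
 F(S)=\sum_{j=1}^m p^{\,c_j(S)}
     =\sum_{j=1}^m p^{\,c_j(\emptyset)}\prod_{i\in S}p^{\,e_{ij}}
\end{equation}
has the form required by Lemma~\ref{lem}. When $p<1$, a false clause contributes
$1$ and a true clause contributes at most $p$.

\begin{theorem}
With $d$ unrestricted, it is NP-hard to approximate either form of the min-min
problem within any constant factor $r$.
\end{theorem}

\begin{proof}
We may take $r$ to be a positive integer. Apply Lemma~\ref{lem}
to~\eqref{eq:sat} with $p=1/(2rm)$. A satisfying assignment has
$F(S)\le mp<1/r$, and any other assignment has $F(S)\ge1$. An $r$-approximation
therefore has value below $1$ exactly when the formula is satisfiable.
\end{proof}

The reduction takes time polynomial in the size of the formula and in $\log r$,
so it also rules out ratios as large as $2^d$.

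Maximizing the same function answers the question left open in \cite{EL}; we
know of no earlier answer. For the approximation bound we use Zuckerman's theorem
\cite{Zuc}: for every $\delta>0$, it is NP-hard to approximate the largest
clique, and hence the largest independent set, of an $n$-vertex graph within a
factor $n^{1-\delta}$.

\begin{proposition}
With $d\ge2$ unrestricted, both forms of the max-min problem can be approximated
within a factor $d-1$ in polynomial time. For every $0<\delta<1$, approximating
them within a factor $d^{1-\delta}$ is NP-hard.
\end{proposition}

\begin{proof}
Each term of the sum in~\eqref{eq:value} can be maximized on its own, by choosing
the variables with the largest $j$th tails. The best of these $d-1$ selections
has at least $1/(d-1)$ of the optimal value.

For hardness, take a graph on $\{1,\dots,n\}$ with independence number $\alpha$.
Let $C_j$ consist of $\overline X_j$ and the literals $X_i$ for all neighbors
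$i$ of $j$. Apply Lemma~\ref{lem} to~\eqref{eq:sat} with $p=1/n$, so that
$d=n+1$; we may assume $n\ge2$. Clause $C_j$ is false exactly when $S$ contains
$j$ and none of its neighbors. The indices of the false clauses thus form an
independent set $I(S)$, and $I(S)=S$ if $S$ is independent. Since
$|I(S)|\le F(S)\le|I(S)|+1$, the maximum of $F$ is at least $\alpha$. Moreover,
any $S$ yields an independent set of size $\max(|I(S)|,1)\ge F(S)/2$. A
$d^{1-\delta}$-approximation would therefore approximate $\alpha$ within
$2(n+1)^{1-\delta}$, which is below $n^{1-\delta/2}$ for large $n$.
\end{proof}

\end{document}
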